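\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{The Gap Is Not Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A durable-good monopolist who cannot commit is supposed to lose her market power as offers become frequent. Whether she really does is thought to turn on whether there is a \textbf{gap} between her cost and the buyer's lowest value. Without a gap, reputation can save her. With a gap, nothing can.

The second half of this dichotomy was proved under a side condition that puts enough probability near the lowest value. The condition looks harmless and often goes unstated. I show that the conclusion is false without it, and I locate the point at which it fails.

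Set cost to zero and let $\ell>0$ be the lowest value. Measure the thinness of the lower tail by the constant $A$ for which $\mathbb P(v\le \ell+x)$ behaves like $e^{-A/x}$. The classical condition forces $A=0$. Theorem~\ref{thm:main} compares the tail with the gap. If $A<\ell$, every equilibrium is Coasian in the limit. If $A>\ell$ and the tail is regular, the seller's limit revenues fill an interval above $\ell$. This happens in the standard game, with one good, one buyer, posted prices and exact equilibrium.

Bundling thins the tail. \citet{W26} asks whether the number $K$ of independently valued goods can substitute for commitment. With binary values and arbitrary menus, he obtains full extraction when $K(1-\delta)\to\infty$ and the Coasian outcome when $1-\delta$ is sufficiently small on an exponential scale in $K$. So it might take about $1/(1-\delta)$ goods to escape the Coasian outcome, or only about $\log(1/(1-\delta))$. Theorem~\ref{thm:scope} gives exact thresholds for continuous values when the goods are sold as one bundle. For uniform values the logarithm is right. Below an explicit multiple of it every equilibrium is Coasian, and just above that multiple some equilibrium extracts the entire surplus. When $A>0$, patience drops out altogether and the threshold is $\ell/A$ goods.

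\paragraph{Intuition.} The seller can always clear the market at $\ell$. She tolerates a slow price decline only if her markups pay for the interest she forgoes on $\ell$. Think of time as continuous, with unit interest rate. Let $e^{-s}$ be the remaining mass of types, $\ell+x$ the marginal value and $\ell+p$ the price. She is just willing to go on if $p\dot s=\ell$, and the marginal buyer is indifferent if $\dot p=-(x-p)$. When $x=A/s$, these equations have the solution $p=(A-\ell)/s$, which is positive exactly when $A>\ell$.

That calculation presumes that a deviation costs the seller her whole markup. The difficulty is to find any punishment at all. Under the classical condition bargaining ends by a fixed date, and backward induction leaves nothing to threaten her with. A thin tail removes the last date. Far out in the tail, I construct two families of price paths that differ very little and enforce one another. I then work back toward the first offer and let the difference compound.

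\section{The Game}\label{sec:game}

A seller (she) owns one indivisible object, worth nothing to her. A buyer (he) privately knows his value $v\sim F$. The support of $F$ lies in $[\ell,b]$ and has minimum $\ell$, where $0<\ell<b$. At each date $t=0,1,\ldots$ the seller posts a price $p_t\ge0$. If the buyer accepts, the game ends with payoffs $\delta^tp_t$ and $\delta^t(v-p_t)$. Throughout, $n\equiv1/(1-\delta)$.

An \emph{equilibrium} is a perfect Bayesian equilibrium in behavioral strategies. The seller and every type in $[\ell,b]$ are sequentially rational. Her beliefs lie in $[\ell,b]$, are not moved by her own prices, and follow Bayes' rule after any price that is rejected with positive probability.

Two facts are standard \citep{FLT}. If some type is willing to accept a price, every higher type strictly prefers to accept it. And the seller never charges less than $\ell$, and always has continuation revenue at least $\ell$.\footnote{Let $\bar u$ be the supremum of type $\ell$'s continuation utility over all histories. By imitation, type $v$'s is at most $\bar u+v-\ell$, so all types accept any price below $\ell-\delta\bar u$. The seller never charges such a price. Hence $\bar u\le\delta\bar u$ and $\bar u=0$.}

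Rejections therefore truncate the prior from above. The \emph{state} is $s\in[0,\infty]$ if the remaining types form the lowest $e^{-s}$ of the prior. The marginal type is $\ell+x(s)$, where $x(0)\equiv b-\ell$ and $x(s)\equiv\inf\{v:F(v)>e^{-s}\}-\ell$ for $s>0$. The distribution enters my bounds through
\begin{equation}\label{eq:H}
H(s)\equiv\int_0^s x(r)\,dr=\int_\ell^b\min\Big\{s,\log\frac1{F(v)}\Big\}\,dv .
\end{equation}

A \emph{path} from $s_0$ is a sequence of states $s_0\le s_1\le\cdots$. It comes with the prices $p_t=(1-\delta)\sum_{j\ge1}\delta^{j-1}(\ell+x(s_{t+j}))$. These make type $\ell+x(s_{t+1})$ indifferent between dates $t$ and $t+1$, so it is optimal for the buyer to follow the path. Define its \emph{markup} and its \emph{waste} by
\[
\Pi\equiv\sum_{t\ge1}\delta^{t-1}x(s_t),\qquad
\Omega\equiv\sum_{t\ge1}\delta^{t-1}e^{s_0-s_t}(\ell+x(s_t)).
\]
The first price is $\ell+(1-\delta)\Pi$. Summing by parts, revenue conditional on $s_0$ is
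\begin{equation}\label{eq:revenue}
(1-\delta)\sum_{t\ge1}\delta^{t-1}(1-e^{s_0-s_t})(\ell+x(s_t))=\ell+(1-\delta)(\Pi-\Omega).
\end{equation}
I call $\Pi-\Omega$ the path's \emph{payoff}. The path is \emph{sustainable} if it is an equilibrium outcome of the game that starts in state $s_0$.

Along a sequence of games, a sequence of equilibria is \emph{Coasian} if revenue converges to $\ell$ and each type's utility converges to $v-\ell$, uniformly in $v$. A number $R$ is \emph{attainable} if it is the limit of the revenues of some sequence of equilibria. The attainable numbers form a closed set.

\section{The gap vs.\ the tail}\label{sec:main}

\begin{definition}
$F$ is \emph{regular} if it has a positive density $f$ on $(\ell,b)$ and two conditions hold. First, the log-density $\psi(z)\equiv\log(e^zf(\ell+e^z))$ of $\log(v-\ell)$ is $C^2$ near $-\infty$ and satisfies $0\le-\psi''\le\kappa\psi'$ there, for some $\kappa>0$. Second, the following limit exists in $[0,\infty]$:
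\[
A\equiv\lim_{z\to-\infty}e^z\psi'(z)=\lim_{v\downarrow\ell}(v-\ell)^2\frac{f'(v)}{f(v)}.
\]
\end{definition}

Uniform distributions are regular with $A=0$. Inverse gamma distributions, shifted to start at $\ell$ and truncated at $b$, are regular with $A$ equal to their scale parameter. Define
\[
p^*(s)\equiv\frac{\ell}{\int_s^\infty e^{-(H(r)-H(s))/\ell}\,dr},\qquad
\bar R\equiv\ell+\sup_{s>0}\,(1-e^{-s})\,p^*(s).
\]

\begin{theorem}\label{thm:main}
Let $F$ be regular and let $\delta\uparrow1$.
\begin{enumerate}
\item[(i)] If $A<\ell$, every sequence of equilibria is Coasian.
\item[(ii)] If $A>\ell$, then $\bar R>\ell$ and every $R\in[\ell,\bar R]$ is attainable.
\end{enumerate}
Part (i) holds for any $F$, regular or not, with $\limsup_{v\downarrow\ell}(v-\ell)\log(1/F(v))<\ell$.
\end{theorem}

For example, let $F(v)=\exp\big(\frac A{b-\ell}-\frac A{v-\ell}\big)$ with $A>\ell$. Then $p^*(s)=(1-\ell/A)\,x(s)$. However frequent her offers, the seller can charge each type $\ell$ plus about a fraction $1-\ell/A$ of the marginal value in excess of $\ell$.

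\subsection{How many goods does commitment take?}

Let the object be a bundle of $K$ goods. The buyer's values are additive and drawn independently from $F$, which has mean $\mu$. The seller offers only the bundle. Measured per good, this is the game of \S\ref{sec:game} with $F$ replaced by the distribution $F_K$ of the average value. Write $\bar R_K$ for the corresponding $\bar R$. Let $I(v)\equiv\sup_t\{tv-\log\E e^{tv_1}\}$ be the Cram\'er rate function of $F$, and put
\[
\beta^*\equiv\frac1\ell\int_\ell^\mu I(v)\,dv.
\]

\begin{theorem}\label{thm:scope}
\begin{enumerate}
\item[(i)] Let $F$ be regular with $0<A<\infty$. Fix $K$ and let $\delta\uparrow1$. If $K<\ell/A$, every sequence of equilibria is Coasian. If $K>\ell/A$, then $\bar R_K>\ell$ and every $R\in[\ell,\bar R_K]$ is attainable. Moreover, $\bar R_K\to\mu$ as $K\to\infty$.
\item[(ii)] Let $F$ have a positive density on $(\ell,b)$ that is proportional to $(v-\ell)^{a-1}$ near $\ell$, for some $a>0$. Let $K\to\infty$ with $1-\delta_K=e^{-\beta K+o(K)}$ and $\beta>0$. If $\beta>\beta^*$, every sequence of equilibria is Coasian. If $\beta<\beta^*$, every $R\in[\ell,\mu]$ is attainable.
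\end{enumerate}
\end{theorem}

In (i), the seller can extract nearly the whole surplus even if offers become instantaneous \emph{before} the number of goods grows. Part (ii) covers uniform values, for which each good on its own satisfies the classical condition. There the transition has no intermediate stage: at $\beta^*$, the best limit revenue jumps from $\ell$ to $\mu$.

Part (i) reflects the fact that averaging multiplies $A$ by $K$.

\begin{lemma}\label{lem:tail}
Let $F$ be regular, fix $K\ge1$, and compute $x(\cdot)$ from $F_K$. Then $s\,x(s)\to KA$ as $s\to\infty$. If $A>0$, then for large $s$ the function $x$ is $C^2$, $\lambda\equiv-x'$ is positive, and $k\equiv x/\lambda$ satisfies $0\le k'\le\kappa$. Also $\liminf_{s\to\infty} x(s)k(s)\ge KA$.
\end{lemma}

\section{The Coasian bound}\label{sec:upper}

One inequality gives the Coasian half of both theorems. It holds for every distribution and allows both players to randomize.

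\begin{proposition}\label{prop:upper}
For $S\in(0,\infty)$, let
\[
\mathcal E\equiv\frac b\ell\,e^{(b-\ell)/\ell}\,\big[x(S)+(1-\delta)\ell\big]\,e^{H(S)/\ell}.
\]
In every equilibrium, revenue is at most $\ell+\mathcal E$ and type $v$'s utility is at least $v-\ell-\mathcal E$.
\end{proposition}

The proof uses only one fact about the seller, that she can always earn $\ell$. By \eqref{eq:revenue}, this says $\Omega\le\Pi$ at every date. A period without sales adds $x$ to the markup and takes $\ell$ from the payoff. So $\Pi+(x/\ell)(\Pi-\Omega)$ is the markup she could reach by spending her whole payoff on delay. Pure delay cannot raise this quantity. Sales can, but only by a factor of about $e^{dH/\ell}$. Beyond state $S$, no price exceeds $\ell+x(S)$.

\begin{corollary}
The Coasian statements in Theorems~\ref{thm:main} and~\ref{thm:scope} hold.
\end{corollary}
\begin{proof}
In Theorem~\ref{thm:main}(i), and in Theorem~\ref{thm:scope}(i) with $K<\ell/A$, there is $A'<\ell$ with $x(s)\le A'/s$ for large $s$. This follows from Lemma~\ref{lem:tail}, or directly from the $\limsup$ condition. So $H(S)\le A'\log S+O(1)$, and $S=n$ gives $\mathcal E=O((1-\delta)^{1-A'/\ell})$.

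In Theorem~\ref{thm:scope}(ii), Cram\'er's theorem says that $K^{-1}\log(1/F_K(v))$ converges to $I(v)$ for $\ell<v<\mu$ and to zero for $v\ge\mu$. It is dominated by the integrable function $\log(1/F(v))$, since $F_K\ge F^K$. Hence
\begin{equation}\label{eq:cramer}
H(\infty)=\int_\ell^b\log\frac1{F_K(v)}\,dv=K\big(\ell\beta^*+o(1)\big).
\end{equation}
Letting $S\to\infty$ gives $\mathcal E=e^{(\beta^*-\beta)K+o(K)}$.
\end{proof}

\section{Proving the non-Coasian parts}\label{sec:lower}

There are three steps. I first bound the revenue of a stationary equilibrium, which will be the punishment early in the game. I then construct an equilibrium, far out in the tail, that does much better than this bound. Finally I carry the advantage back to date zero.

Let $\Delta(s)\equiv\log(1+\ell/x(s))$ and
\begin{equation}\label{eq:W}
W(\sigma)\equiv\sum_{i\ge0}\delta^ix\big(\sigma+i\Delta(\sigma)\big)\le x(\sigma)+\frac1{\Delta(\sigma)}\int_\sigma^\infty x.
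\end{equation}

\begin{lemma}\label{lem:markov}
A weak-Markov equilibrium exists. Write its revenue from state $s$ as $\ell+(1-\delta)V(s)$. For all finite $\sigma\ge s$,
\[
V(s)\le W(\sigma)+\frac{H(\sigma)-H(s)}{\Delta(0)}.
\]
\end{lemma}

Existence is due to \citet{AD}. The bound comes from the classical observation that a seller facing a stationary buyer can skip a price. This forces the state to advance by at least $\Delta$ each period.

From here on the distribution is continuous and strictly increasing on $[\ell,b]$.

\begin{lemma}\label{lem:splice}
Suppose $(s_1,s_2,\ldots)$ is sustainable, and $(s_0,s_1,s_2,\ldots)$ earns at least as much as some equilibrium from state $s_0$. Then the longer path is sustainable.
\end{lemma}
\begin{proof}
After any first price other than the prescribed one, let play continue as it does after that price in the given equilibrium. No such price earns more than that equilibrium's revenue.
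\end{proof}

Lemma~\ref{lem:splice} lengthens a path that is already sustainable. The next lemma provides one. Let $T$ be a continuous increasing map on $[s_*,\infty)$ with $Ts>s$, and put $G(y)\equiv\sum_{t\ge0}\delta^tx(T^ty)$. Let $\Gamma$ be continuous with $0<\Gamma(s)<G(Ts)$. The \emph{carrot} from $s$ is the path $(s,Ts,T^2s,\ldots)$, with markup $G(Ts)$. The \emph{stick} from $s$ is the path $(s,z,Tz,\ldots)$, where $z>Ts$ is chosen so that its markup $G(z)$ equals $G(Ts)-\Gamma(s)$.

\begin{lemma}\label{lem:stick}
Suppose $P\equiv G-\delta\Gamma$ decreases strictly to zero. Suppose that from every $s\ge s_*$ both the carrot and the stick have payoff at least
\begin{equation}\label{eq:dev}
\sup_{y\ge s}\big\{P(y)-\ell e^{s-y}\big\}.
\end{equation}
Then all these carrots and sticks are sustainable.
\end{lemma}

After a deviation the buyer expects one extra price cut, followed by a return to the carrot. He therefore pays less today. The seller makes the cut because she would otherwise face the same expectation again. Lemma~\ref{lem:stick} needs no outside punishment, but its inequalities must hold at every state out to infinity.

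\begin{definition}
Consider a sequence of games with common $\ell$ and $b$. A \emph{foothold} is a sequence of states $\sigma\to\infty$ with $(1-\delta)\sigma\to0$, together with sustainable paths from them such that
\[
\Pi\to\infty\qquad\text{and}\qquad\frac{\Omega+W(\sigma)}\Pi\to0.
\]
\end{definition}

\begin{proposition}\label{prop:foothold}
\begin{enumerate}
\item[(i)] Let $F$ be regular, fix $K\geq 1$ with $KA>\ell$, and let $\delta\uparrow1$. The game with distribution $F_K$ has a foothold at $\sigma=n/\log n$.
\item[(ii)] In the setting of Theorem~\ref{thm:scope}(ii), for any $\beta>0$, there is a foothold at the state with $x(\sigma)=\ell/\sqrt K$. This state is $O(K\log K)$.
\end{enumerate}
\end{proposition}

In (i), the marginal value changes little from one period to the next. A cut that is promised for tomorrow then lowers today's price almost one for one, which leaves a wide margin in \eqref{eq:dev}. In (ii), the marginal value eventually collapses between consecutive periods, and the margin vanishes far out in the tail. There I keep the seller very near her first-order condition. The stick then costs her only a second-order amount, while the threat of it lowers the preceding price to first order.

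A foothold may have a negligible price in absolute terms. The next result compounds it.

\begin{proposition}\label{prop:amplify}
Suppose there is a foothold $\sigma$. Fix $L>\ell$ and $s>0$, and let
\[
U\equiv\limsup\Big\{n\,e^{-(H(\sigma)-H(s))/L}+\frac1L\int_s^\sigma e^{-(H(r)-H(s))/L}\,dr\Big\}.
\]
Every $R\in[\ell,\,\ell+(1-e^{-s})/U]$ is attainable.
\end{proposition}

I extend the path backward with steps of length $L/\Pi$. A higher markup pays for a shorter step, and shorter steps raise the markup further. The reciprocal of the markup then obeys a linear recursion, whose solution is the expression in braces. The markup stays far above the weak-Markov bound, so Lemma~\ref{lem:splice} applies at every step.

\begin{corollary}
The remaining statements in Theorems~\ref{thm:main} and~\ref{thm:scope} hold.
\end{corollary}
\begin{proof}
Let $F$ be regular with $KA>\ell$; Theorem~\ref{thm:main} is the case $K=1$. Take $\ell<L<A'<KA$. Lemma~\ref{lem:tail} gives $H(r)\ge A'\log r-O(1)$, so $p^*>0$ and $n\,e^{-H(n/\log n)/L}\to0$. Propositions~\ref{prop:foothold}(i) and~\ref{prop:amplify} apply with $U=L^{-1}\int_s^\infty e^{-(H(r)-H(s))/L}dr$. As $L\downarrow\ell$, $1/U\to p^*(s)$. Taking the supremum over $s$ shows that all of $[\ell,\bar R_K]$ is attainable.

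Next let $K\to\infty$. If the average of the $v_i-\ell$ is at most $y$, at least half of them are at most $2y$. By Lemma~\ref{lem:tail} with $K=1$, there is then $y_0>0$ such that
\[
F_K(\ell+y)\le2^KF(\ell+2y)^{K/2}\le e^{-KA/(16y)}\qquad(y\le y_0).
\]
So $x(r)\ge\min\{y_0,2\ell/r\}$ for all large $K$. The law of large numbers gives $x(r)\to\mu-\ell$ for each $r>0$. By dominated convergence, $p^*(s)\to\mu-\ell$ for each $s>0$. Since revenue never exceeds $\mu$, it follows that $\bar R_K\to\mu$.

Finally, take the setting of Theorem~\ref{thm:scope}(ii) with $\beta<\beta^*$, and choose $\ell<L<\ell\beta^*/\beta$. By \eqref{eq:H}, $H(\sigma)$ is at least the part of the integral in \eqref{eq:cramer} above $\ell+x(\sigma)$, which is $K(\ell\beta^*+o(1))$. So the first term in $U$ vanishes. Fix $w\in(\ell,\mu)$. We have $x(r)\ge w-\ell$ for $r\le\log(1/F_K(w))$, and this threshold grows linearly in $K$. Since $\sigma=O(K\log K)$, we get $U\le1/(w-\ell)$. Let $w\uparrow\mu$ and $s\to\infty$.
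\end{proof}

\section{Discussion}

\citet{FLT} and \citet{GSW} established the conjecture of \citet{Coase} for all equilibria of the gap case, assuming at least that $F(\ell+x)\ge cx$ near $\ell$. Under that condition the market clears in finitely many periods, and every equilibrium outcome is that of a weak-Markov equilibrium.\footnote{See the survey by \citet{ACD}. The usual summary, as in \citet{AKK}, is that the conjecture holds in any equilibrium of the gap case.} The condition already fails for the average of two uniform values. Theorem~\ref{thm:main} extends their Coasian conclusion to tails as thin as $e^{-A/x}$ with $A<\ell$. To my knowledge it also gives the first counterexample within the standard gap model.\footnote{Known failures change the model, for instance through capacity choice \citep{MW}, outside options \citep{BP} or several varieties \citep{NS}. \citet{Li} obtains a folk theorem with a gap when the efficient product for a given type is not unique.}

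The closest construction is the folk theorem of \citet{AD} for the no-gap case. Lemma~\ref{lem:splice} is their device of punishing a deviation with a weak-Markov equilibrium. With a gap, the seller must also earn $\ell$ from every remaining type forever, and that requirement produces the threshold. The stick-and-carrot form of Lemma~\ref{lem:stick} is borrowed from \citet{Abreu}. The static benchmark of full extraction by bundling is due to \citet{Armstrong} and \citet{BB}.

The question about scope is from \citet{W26}. So is the idea that the revenue floor alone yields a bound that is exponential in $K$. Theorem~\ref{thm:scope}(ii) shows that such a bound can be exact. An atom at $\ell$ changes the answer. The classical theorem then applies to the bundle, and Lemma~\ref{lem:markov} with $\sigma\to\infty$ bounds revenue by $\ell+O(K(1-\delta))$. Escaping the Coasian outcome with a bundle thus takes at least order $1/(1-\delta)$ goods with an atom, order $\log(1/(1-\delta))$ with a power tail, and a fixed number with $A>0$.

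Some questions remain open. My seller offers only the bundle, so I do not close the gap between Whitmeyer's two regimes in his own game, where she may offer menus of subsets. I do not decide the knife-edge cases $KA=\ell$ and $\beta=\beta^*$. Nor do I claim that $\bar R$ is always the highest attainable revenue.

\appendix

\section{\S\ref{sec:main} and \S\ref{sec:upper} Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
If $A<\infty$, integrating $\psi'$ gives $-\psi(z)\le(A+o(1))e^{-z}$. Thus $F(\ell+e^z)\ge\eta\exp(-(A+o(1))e^{\eta-z})$ for each $\eta>0$. With $F_K\ge F^K$, this gives $\limsup s\,x(s)\le KA$.

Let $A>0$. For $u$ near $-\infty$, put
\[
\phi(u)\equiv\log F_K(\ell+e^u)=\log\int_{\{\sum_ie^{z_i}\le K\}}\exp\Big(\sum_i\psi(z_i+u)\Big)dz.
\]
The integrand is log-concave in $(z,u)$ and the domain is convex. Marginals of log-concave functions are log-concave \citep{Prekopa}, so $\phi$ is concave.

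Near $-\infty$, regularity gives $\psi'(z)\le e^\kappa\psi'(z+1)\le e^\kappa(\psi(z+1)-\psi(z))$. So $(\psi'^2+|\psi''|)e^\psi=O(e^{\psi/2})$, where $e^{\psi/2}$ is increasing and integrable. We may therefore differentiate twice under the integral. Let $Z_i=\log(v_i-\ell)$, and condition on the average of the $e^{Z_i}$ being at most $e^u$. Then
\[
\phi'=\E\sum_i\psi'(Z_i),\qquad
\phi''=\E\sum_i\psi''(Z_i)+\operatorname{Var}\Big(\sum_i\psi'(Z_i)\Big)\ge-\kappa\phi'.
\]
At $s=-\phi(u)$ we have $x=e^u$, $k=\phi'$ and $k'=-\phi''/\phi'\in[0,\kappa]$. For any $A'<A$ and $u$ near $-\infty$, the harmonic mean inequality gives $\phi'\ge A'\,\E\sum_ie^{-Z_i}\ge A'K/x$. Hence $\liminf xk\ge KA$. Since $(1/x)'=1/(xk)$, also $\liminf s\,x(s)\ge KA$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix an equilibrium and follow the history in which the buyer keeps rejecting. Let $s_t$ be the state at date $t$, let $x_t=x(s_t)$, and let $\E_t$ average over the seller's prices from date $t$ on. Let $\Pi_t$ and $\Omega_t$ be the $\E_t$-expectations of the markup and waste of $(s_t,s_{t+1},\ldots)$. Both are zero once $s_t=\infty$.

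\begin{claim}\label{claim:basic}
Revenue is at most $\ell+(1-\delta)\Pi_0$, and type $v$ gets at least $v-\ell-(1-\delta)\Pi_0$. Almost surely, $0\le\Omega_t\le\Pi_t$.
\end{claim}
\begin{proof}
Write the continuation utility of type $\ell+x_t$ as $x_t-c_t$, with $c_t=0$ if $s_t=\infty$. Suppose $p_t$ is accepted with positive probability. Types arbitrarily close to $\ell+x_{t+1}$ accept it, so
\[
p_t-\ell\le(1-\delta)x_{t+1}+\delta c_{t+1},
\]
and type $\ell+x_t$ can accept it too. Otherwise $x_{t+1}=x_t$, and he can wait. Combining the two cases, $c_t\le\E_t[(1-\delta)x_{t+1}+\delta c_{t+1}]$. Iterating gives $c_t\le(1-\delta)\Pi_t$. Type $v$ can imitate type $b$, which gives the utility bound.

It follows that each accepted price is at most the conditional expectation of the price attached to the realized path. By \eqref{eq:revenue}, continuation revenue is at most $\ell+(1-\delta)(\Pi_t-\Omega_t)$. It is also at least $\ell$.
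\end{proof}

Let $\alpha_t=x_t/\ell$ and $\Psi_t=\Pi_t+\alpha_t(\Pi_t-\Omega_t)$, so that $\Pi_t\le\Psi_t\le(b/\ell)\Pi_t$. Fix $t$ with $s_t<\infty$ and use primes for date $t+1$. With $r=e^{s-s'}$,
\[
\Psi=\E_t\Big[(1+\alpha)x'-\alpha r(\ell+x')+\delta\big((1+\alpha)\Pi'-\alpha r\Omega'\big)\Big].
\]
Put $\xi\equiv\alpha-r\alpha'=(\alpha-\alpha')+\alpha'(1-r)\ge0$. Since $\alpha\ell\ge x'$,
\[
(1+\alpha)x'-\alpha r(\ell+x')\le(1+\alpha)(1-r)x'\le b\,\xi.
\]
Also $(1+\alpha)\Pi'-\alpha r\Omega'\le(1+\xi)\Psi'$. Both sides are linear in $(\Pi',\Omega')$, so by Claim~\ref{claim:basic} it suffices to check $\Omega'=\Pi'$ and $\Omega'=0$. These cases follow from $\xi\ge\alpha(1-r)$ and $\xi\ge\alpha-\alpha'$, respectively.

With $Z_t\equiv\prod_{j<t}(1+\xi_j)$, we have shown
\[
Z_t\Psi_t\le\E_t\big[\delta Z_{t+1}\Psi_{t+1}+b(Z_{t+1}-Z_t)\big].
\]
Let $\tau$ be the first date with $s_\tau\ge S$. If $t+1<\tau$, then $\xi_t\le\alpha_t-\alpha_{t+1}+(H(s_{t+1})-H(s_t))/\ell$. Also $\xi_{\tau-1}\le\alpha_{\tau-1}$. Hence $Z_t\le\bar Z\equiv e^{(b-\ell+H(S))/\ell}$ for all $t\le\tau$. Moreover $\Psi_\tau\le(b/\ell)\,n\,x(S)$.

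Iterate the last display up to $\min\{\tau,N\}$ and let $N\to\infty$. Since $\Psi$ is bounded, the terminal term on $\{\tau>N\}$ is discounted away. So $\Pi_0\le\Psi_0\le\bar Z\,[(b/\ell)\,n\,x(S)+b]$, which says $(1-\delta)\Pi_0\le\mathcal E$.
\end{proof}

\section{\S\ref{sec:lower} Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:markov}]
\citet[Theorem~4.2]{AD} prove that a weak-Markov equilibrium exists for every demand curve and discount factor, with no Lipschitz condition. In my notation it consists of a nonincreasing reservation price $P^\circ$ with $P^\circ(\infty)=\ell$, a revenue function $R^\circ$ and a cutoff rule $\theta$ such that
\begin{gather*}
R^\circ(s)=\max_{y\in[s,\infty]}\big\{(1-e^{s-y})P^\circ(y)+\delta e^{s-y}R^\circ(y)\big\},\\
P^\circ(s)=(1-\delta)(\ell+x(s))+\delta P^\circ(\theta(s)),
\end{gather*}
where $\theta(s)$ is the smallest maximizer. From each state $s$ it induces an equilibrium with revenue $R^\circ(s)$. Note that $P^\circ,R^\circ\ge\ell$.

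Let $y_0=s$, $y_{t+1}=\theta(y_t)$ and $M_t=e^{-y_t}$. At $y_t$, the seller weakly prefers $y_{t+1}$ to $y_{t+2}$. This rearranges to
\[
(M_t-M_{t+1})\big(P^\circ(y_{t+1})-P^\circ(y_{t+2})\big)\ge(1-\delta)M_{t+1}R^\circ(y_{t+1}).
\]
The price difference is at most $(1-\delta)x(y_{t+1})$. So $y_{t+1}-y_t\ge\Delta(y_{t+1})$ whenever $y_{t+1}$ is finite.

Now $R^\circ(s)\le P^\circ(y_1)$ gives $V(s)\le\sum_{t\ge1}\delta^{t-1}x(y_t)$. Each term with $y_t<\sigma$ is at most $(H(y_t)-H(y_{t-1}))/\Delta(0)$. The remaining cutoffs are at least $\sigma$ and at least $\Delta(\sigma)$ apart, so their terms sum to at most $W(\sigma)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stick}]
The seller follows the current path, carrot or stick. Suppose that at state $s$ she instead charges $\ell+(1-\delta)\pi$.
\begin{itemize}
\item If $0<\pi\le P(s)$, the cutoff is the $y\ge s$ with $P(y)=\pi$, and the stick from $y$ begins.
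\item If $\pi>P(s)$, all remaining types reject, and the stick from $s$ begins.
\item If $\pi\le0$, all types accept. After a rejection she believes $v=\ell$ and charges $\ell$ forever.
\end{itemize}
Every type best responds to the prescribed future prices. These responses agree with the stated cutoffs, because $P(y)=x(y)+\delta(G(Ty)-\Gamma(y))$ is the indifference condition of type $\ell+x(y)$.

In the first two cases, the seller's payoff is that of a path from $s$ with some first cutoff $y\ge s$, markup $P(y)$ and waste at least $\ell e^{s-y}$. In the third, it is at most zero. So no one-shot deviation earns more than \eqref{eq:dev}. Payoffs are bounded and discounted, so this suffices.
\end{proof}

In the next two proofs I choose units so that $\ell=1$, and write $Q\equiv-G'$.

\begin{proof}[Proof of Proposition~\ref{prop:foothold}(i)]
Let $B=1+\kappa$, $c=e^{-B-1}/4$ and $\gamma=c/(8+48B)$. By Lemma~\ref{lem:tail}, for large enough $s_*$ we have on $[s_*,\infty)$
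\begin{equation}\label{eq:reg}
0\le k'\le\kappa,\qquad k\le Bs,\qquad xk\ge1,\qquad x\ge1/s.
\end{equation}
Note that $(\log x)'=-1/k$ and $(\log\lambda)'=-(1+k')/k$.

Let $D(s)$ be the smallest $D\ge4B$ with $6e^{-D}\le\gamma\lambda\min\{k/D,n\}^2$. Set
\[
m\equiv\min\{k/D,n\},\qquad\Gamma\equiv\gamma\lambda m^2,\qquad\text{so that}\qquad e^{-D}=\min\{e^{-4B},\Gamma/6\}.
\]
Since $\lambda\ge k^{-2}$, we have $D=O(\log k)$, and $k\to\infty$. Taking $s_*$ and $n$ large therefore makes $m$ uniformly as large, and $x$ as small, as needed below.

Where $D>4B$, it solves either $D=\log(6/(\gamma\lambda n^2))$ or $D-2\log D=\log(6/(\gamma\lambda k^2))$. So $D$ is Lipschitz with $|D'|\le2B/k$. Almost everywhere, then,
\begin{equation}\label{eq:slow}
\begin{gathered}
|(\log D)'|\le\frac1{2k},\qquad-\frac{B+1}k\le(\log\lambda D)'<0,\\
|(\log\lambda m)'|\le\frac{2B}k,\qquad|(\log\Gamma)'|\le\frac{3B}k.
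\end{gathered}
\end{equation}
Let $T$ be the time-one map of the flow $\dot s=D(s)$. Since $k$ is nondecreasing, $D\le2D(s)$ on $[s,s+k(s)]$. Hence $T^ts\le s+2tD(s)\le s+k(s)$ for $t\le m(s)/2$. Also $|Ts-s-D(s)|\le4B/m\le1$, and $Ts-s\ge4$.

\begin{claim}\label{claim:slope}
$c\lambda m\le Q\le2\lambda m$ and $c\lambda m/2\le-P'\le3\lambda m$.
\end{claim}
\begin{proof}
For a flow, $(T^t)'(y)=D(T^ty)/D(y)$. So
\[
Q(y)=\frac1{D(y)}\sum_{t\ge0}\delta^t(\lambda D)(T^ty).
\]
Because $\lambda D$ decreases, $Q\le n\lambda$. For the same reason, the terms with $t\ge1$ sum to at most the time integral of $\lambda D$ along the flow, which is $\int_y^\infty\lambda=x(y)$. So $Q\le\lambda(1+k/D)$, and hence $Q\le2\lambda m$.

Each term with $t\le m/2$ is at least $\frac12e^{-B-1}(\lambda D)(y)$, which gives the lower bound. Finally, $|\Gamma'|\le3B\gamma\lambda m/D\le\gamma\lambda m$.
\end{proof}

\begin{claim}\label{claim:thin}
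The hypotheses of Lemma~\ref{lem:stick} hold.
\end{claim}
\begin{proof}
$P$ decreases strictly by Claim~\ref{claim:slope}, and its limit is zero. Fix $s$ and evaluate $\lambda,m,D,\Gamma,k$ there. The interval $[s,Ts+1+\gamma m/4]$ has length at most $k/(4B)$. By \eqref{eq:slow}, $\lambda m$ stays within a factor of two of its value at $s$ on this interval.

For $y\in[s,Ts+1]$ we have $e^{s-y}\ge e^{-D-2}\ge6\lambda m\ge-P'(y)$. The middle inequality holds because $\Gamma=\gamma m\cdot\lambda m$ with $m$ large, and $\lambda m\le x$ is small. So $P(y)-e^{s-y}$ is nondecreasing up to $Ts+1$, and \eqref{eq:dev} is at most $P(Ts+1)$. By \eqref{eq:slow},
\[
\Gamma-\delta\Gamma(Ts)\le\Gamma\Big(\frac1n+\frac{6BD}k\Big)\le\frac{c\lambda m}8.
\]
Therefore
\begin{equation}\label{eq:margin}
0<P(Ts+1)\le P(Ts)-\frac{c\lambda m}4\le G(Ts)-\Gamma-\frac{c\lambda m}8.
\end{equation}
In particular $\Gamma<G(Ts)$.

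A path from $s$ with first cutoff $z$ that then follows $T$ has waste at most $2e^{s-z}$. The carrot's waste is thus at most $6e^{-D}\le\Gamma$, so its payoff is at least $G(Ts)-\Gamma$. For the stick, $Q\le4\lambda m$ on $[Ts,Ts+\gamma m/4]$ implies $z\ge Ts+\gamma m/4$. Its waste is at most $\Gamma e^{-\gamma m/4}\le c\lambda m/8$, because $m$ is large. By \eqref{eq:margin}, both payoffs are at least $P(Ts+1)$.
\end{proof}

Take the carrot from $\sigma=n/\log n$. Its waste is at most one. On $[\sigma,n]$, \eqref{eq:reg} gives $\lambda k^2\ge1$ and $\lambda n^2\ge1/B$. So there its steps are at most a constant $d$ that depends only on $\kappa$. Its steps are at least $4$, so cutoffs below $n$ are discounted by a factor of at least $3/4$. With $J\equiv\int_\sigma^nx$,
\[
\Pi\ge\frac3{4d}\big(J-o(1)\big),\qquad J\ge\log\log n,\qquad J\ge\frac{n\,x(n)}2.
\]
For fixed $Z>1$, split the sum defining $W$ at state $Zn$ to get
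\[
W(\sigma)\le x(\sigma)+\frac{J+Zn\,x(n)}{\Delta(\sigma)}+n\,x(Zn).
\]
Here $\Delta(\sigma)\to\infty$, and $k\le Bs$ gives $x(Zn)\le Z^{-1/B}x(n)$. So $\limsup W(\sigma)/J\le2Z^{-1/B}$. Since $Z$ is arbitrary, $W(\sigma)/\Pi\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:foothold}(ii)]
Say the density is a power on $(1,1+x_0]$. Then $F_K(1+x)$ is proportional to $x^k$ for $x\le x_0/K$, where now $k\equiv aK$. Let $x(s_*)=x_0/K$. On $[s_*,\infty)$, both $x$ and $\lambda\equiv-x'=x/k$ decay at rate $1/k$, and $\lambda(s_*)\asymp k^{-2}$. All asymptotic notation below refers to $K\to\infty$ and is uniform in the state.

Let $\nu=k/(k-1)$. Since $n\ge k$ eventually, $1\le\delta\nu\le\nu$. For $q\in(0,1/k]$, put $\rho=\delta\nu q^{\nu-1}$. Then
\begin{equation}\label{eq:rho}
1-\rho\ge\frac{\log k}{2k},\qquad\log\frac1q\le2k\log\frac1\rho.
\end{equation}
So $q(1-\rho)$ increases in $q$ and exceeds $\lambda(s_*)$ at $q=1/k$. Define $q(s)$ and $\rho(s)$ by $q(1-\rho)=\lambda(s)$. Differentiating,
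\[
(\log q)'=-\frac{1+\eta}k,\qquad\eta\equiv\frac{(\nu-1)\rho}{1-\nu\rho}=O\Big(\frac\rho{k(1-\rho)}\Big)=o(1).
\]
The functions $q,\rho,\eta$ all decrease in $s$. Define $T$ by $e^{s-Ts}=q(Ts)$.

Both $T'(s)$ and $\log q(Ts)/\log q(s)$ have the form $1/(1-(1+\bar\eta)/k)$ with $0\le\bar\eta\le\eta(s)$. So both equal $\nu+O(\eta(s)/k)$. Use \eqref{eq:rho} and the boundedness of $\rho^{1/4}\log(1/\rho)/(1-\rho)$ to obtain, with the right-hand sides evaluated at $s$,
\begin{equation}\label{eq:step}
\delta T'(s)\,q(Ts)=\rho q\,\big(1+O(\rho^{3/4}/k)\big),\qquad\rho(Ts)\ge\rho^{1+O(1/k)}.
\end{equation}
Finally, set $g\equiv\rho^{5/4}/(4(1-\rho))$ and $\Gamma(s)\equiv g(Ts)\,q(Ts)$. By \eqref{eq:rho}, $g=o(k\rho^{5/4})$.

\begin{claim}\label{claim:powerslope}
Both $Q$ and $-P'$ equal $q\,(1+o(\rho^{7/4}))$.
\end{claim}
\begin{proof}
Let $\chi_t$ be the value of $\delta T'\cdot(q\circ T)/q$ at $T^ts$, and let $\rho=\rho(s)$. By \eqref{eq:step} and \eqref{eq:rho}, $\chi_t\le(1+\rho)/2$, and $\lambda/q=1-\chi_t+O(\rho^{7/4}/k)$ at $T^ts$. Differentiating $G$ term by term and telescoping,
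\[
\frac{Q(s)}{q(s)}=\sum_{t\ge0}\chi_0\cdots\chi_{t-1}\big(1-\chi_t+O(\rho^{7/4}/k)\big)=1+O\Big(\frac{\rho^{7/4}}{k(1-\rho)}\Big).
\]
The error is $o(\rho^{7/4})$ by \eqref{eq:rho}. Next, $(\log g)'=o(1/k)$. Hence $|\Gamma'|=O(\Gamma/k)=O(g\rho q/k)=o(\rho^{9/4})\,q$.
\end{proof}

\begin{claim}\label{claim:power}
The hypotheses of Lemma~\ref{lem:stick} hold for large $K$.
\end{claim}
\begin{proof}
$P$ decreases strictly to zero. Fix $s$, let $z=Ts$, and evaluate $q,\rho,g$ at $z$. Then $e^{s-z}=q$ and $\Gamma(s)=gq$. Also $G(z)=\int_z^\infty Q\ge(1-o(1))kq>gq$.

\emph{Deviations.} The slopes of $\log q$ and $\log\rho$ are $o(1)$. By Claim~\ref{claim:powerslope}, the derivative of $P(y)-e^{s-y}$ at $y=z+t$ equals $q(y)$ times
\[
e^{-(1+o(1))t}-1+o(\rho^{7/4})\,e^{o(1)\max\{-t,0\}}.
\]
This has the sign of $-t$ outside a window $|t|\le o(\rho^{7/4})$, and it is $o(\rho^{7/4})$ inside. So \eqref{eq:dev} is at most $P(z)-q+o(\rho^{7/2})\,q$.

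By \eqref{eq:step} and the inequality $1-\rho^{1+\varepsilon}\le(1+\varepsilon)(1-\rho)$,
\[
\delta\Gamma(z)\ge gq\,\rho^{1+O(1/k)}\big(1-O(1/k)\big)\ge gq\,\rho^{5/4}.
\]
The last step uses $1-O(1/k)\ge\rho^{o(1)}$, which follows from \eqref{eq:rho}. Hence \eqref{eq:dev} is at most
\begin{equation}\label{eq:powerdev}
G(z)-q\big[1+g\rho^{5/4}-o(\rho^{7/2})\big].
\end{equation}

\emph{The carrot.} Both $x(z)$ and $q$ are $O(1/k)$ and at most $k\rho^{k-1}$. So both are $o(\rho^4)$. A path from $s$ with first cutoff $y\ge z$ that then follows $T$ therefore has waste at most $e^{s-y}(1+o(\rho^4))$. The carrot's payoff is at least $G(z)-q(1+o(\rho^4))$. This exceeds \eqref{eq:powerdev}, since $g\rho^{5/4}\ge\rho^{5/2}/4$.

\emph{The stick.} Its first cutoff $z+t$ satisfies $\int_z^{z+t}Q=gq$, so $t\ge g(1-o(\rho^{7/4}))$. Using $e^{-t}\le1/(1+t)$, its payoff is at least
\[
G(z)-q\Big[1+g\,\frac{g+o(\rho^{7/4})}{1+g}+o(\rho^4)\Big].
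\]
Since $g/(1+g)\ge\rho^{5/4}/5$, the terms $o(\rho^4)$ here and $o(\rho^{7/2})$ in \eqref{eq:powerdev} can be absorbed in the numerator. It remains to check $g+o(\rho^{7/4})\le(1+g)\rho^{5/4}$. This holds because $g(1-\rho^{5/4})\le\frac5{16}\rho^{5/4}$.
\end{proof}

It remains to slow the path down. We have $F(1+x)^K\le F_K(1+x)\le(e\,\E e^{-(v_1-1)/x})^K$, and the expectation is $O(x^a)$. So for $x\le x_0$,
\begin{equation}\label{eq:logF}
\log(1/F_K(1+x))=aK\log(1/x)+O(K).
\end{equation}
In particular $\sigma<s_*=O(K\log K)$. Let $d=3\log\log k$. Consider the path from $\sigma$ that takes steps of length $d$ until it passes $s_*+k$ and then follows $T$. The steps of $T$ are at least $\log k>d$, so the waste from any state on this path is at most $3/\log^3k$. I apply Lemma~\ref{lem:splice} backward along the initial stretch.

First let $s\in[s_*,s_*+k]$. At $Ts$ we have $\lambda\asymp k^{-2}$ and $\log(1/q)\asymp\log k$. Hence $1-\rho\asymp(\log k)/k$ there, and $\Gamma(s)\asymp1/\log^2k$. As $T$ is increasing, each cutoff of the path from $s$ is at most the corresponding cutoff of the carrot. So its markup is at least $G(Ts)$, and its payoff is at least $G(Ts)-\Gamma(s)$. This exceeds the payoff of the stick.

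Next let $s\in[\sigma,s_*)$, and put $J(s)=\int_s^\infty x$. Then $J(s)\ge J(s_*)=ax_0$ and $J(s_*+k)=J(s_*)/e$. The stretch lasts $O(K\log K)=o(n)$ periods, so
\[
\Pi\ge\frac1{2d}\int_{s+d}^{s_*+k}x\ge\frac{J(s)}{4d}.
\]
Lemma~\ref{lem:markov} and \eqref{eq:W} give $V(s)\le W(s)=O(J(s)/\log K)$. So $\Pi-\Omega\ge V(s)$, and the whole path is sustainable.

Finally, \eqref{eq:logF} shows that $x$ takes at least $K$ units of the state to fall from $K^{-1/2}$ to $K^{-3/4}$. So $J(\sigma)\ge K^{1/4}$. Thus $\Pi\to\infty$ and $(\Omega+W(\sigma))/\Pi\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:amplify}]
Let $\sigma_0=\sigma$, and let $\Pi_0,\Omega_0$ be the foothold's markup and waste. Extend the path backward by
\[
\Pi_{j+1}=x(\sigma_j)+\delta\Pi_j,\qquad h_j=\frac L{\Pi_{j+1}},\qquad\sigma_{j+1}=\sigma_j-h_j.
\]
Stop at the last index $N$ with $\sigma_N\ge s$. The path from $\sigma_j$ has markup $\Pi_j$; call its waste $\Omega_j$. Since $\Pi_j\le n\,x(\sigma_j)$, the $\Pi_j$ are nondecreasing. So $h_j=o(1)$ uniformly in $j$.

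\begin{claim}
Far enough along the sequence of games, the path from $\sigma_N$ is sustainable.
\end{claim}
\begin{proof}
Let $\zeta=b/(L+b-\ell)<1$, so that $\ell+(1-\zeta)(b-\ell)=\zeta L$. Eventually $\Omega_0\le\zeta\Pi_0$. If $\Omega_j\le\zeta\Pi_j$, then
\[
\Omega_{j+1}=e^{-h_j}\big(\ell+x(\sigma_j)+\delta\Omega_j\big)\le e^{-h_j}\zeta(\Pi_{j+1}+L)\le\zeta\Pi_{j+1}.
\]
So the payoff from each $\sigma_j$ is at least $(1-\zeta)\Pi_j$. On the other hand,
\[
H(\sigma)-H(\sigma_j)\le\sum_{i=1}^j\frac{L\,x(\sigma_i)}{\Pi_i}=L\sum_{i=1}^j\frac{\Pi_{i+1}-\Pi_i}{\Pi_i}+(1-\delta)Lj.
\]
The first term on the right is at most $L(\Pi_j+b)/\Pi_0$. For the second, $Lj\le\Pi_j\sum_{i<j}h_i\le\Pi_j\sigma$. Both terms are thus $o(\Pi_j)$, uniformly in $j$. Lemma~\ref{lem:markov} gives $V(\sigma_j)=o(\Pi_j)$, and Lemma~\ref{lem:splice} applies for $j=1,\ldots,N$ in turn.
\end{proof}

Put $u_j=n/\Pi_j$. Then $u_0\le n$ eventually, and
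\[
u_{j+1}=u_j\Big(1-\frac{h_jx(\sigma_j)}L\Big)+\frac{h_j}L.
\]
The factor in parentheses is nonnegative, so
\[
u_N\le n\exp\Big(-\sum_{i<N}\frac{h_ix(\sigma_i)}L\Big)+\sum_{j<N}\frac{h_j}L\exp\Big(-\sum_{j<i<N}\frac{h_ix(\sigma_i)}L\Big).
\]
The exponents contain Riemann sums of the bounded monotone function $x$, with mesh $o(1)$. Each is within $o(1)$ of the corresponding increment of $H$, uniformly. Hence $\limsup u_N\le U$.

Relabel the whole path from $\sigma_N$ as $y_0,y_1,\ldots$, and let $R_i$ be the revenue of the path $(0,y_i,y_{i+1},\ldots)$. By \eqref{eq:revenue} and $\Omega_N\le\Pi_N$,
\[
R_0\ge\ell+\frac{\delta(1-e^{-s})}{u_N}-(1-\delta)\ell.
\]
Also by \eqref{eq:revenue}, $|R_i-R_{i+1}|\le(1-\delta)b$. A sustainable path tends to infinity, since otherwise continuation revenue would tend to zero. So $R_i\to\ell$ as $i\to\infty$. Every $R$ in the stated interval is therefore within $o(1)$ of some $R_i$.

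By Lemma~\ref{lem:markov}, the weak-Markov revenue from state zero exceeds $\ell$ by at most $(1-\delta)(W(\sigma)+b\sigma/\Delta(0))$. This is $o(1)$, because $(1-\delta)\Pi_0\le b$, $W(\sigma)=o(\Pi_0)$ and $(1-\delta)\sigma\to0$. So $\ell$ is attainable. For $R>\ell$, the chosen $R_i$ eventually exceeds the weak-Markov revenue, and Lemma~\ref{lem:splice} makes it an equilibrium revenue.
\end{proof}

\end{document}
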